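\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Ren}{\mathbb R^n}
\newcommand{\FF}{\mathcal F}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[The Transversal Number of a Family of Homothets]
{A Short Proof of the Nasz\'odi--Taschuk Bound on the Transversal Number of Positive Homothets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nasz\'odi and Taschuk showed that, for families of positive homothets of a
convex body in $\Ren$, the ratio of the transversal number to the
independence number is at most exponential in $n$. Their proof rests on the
covering theorems of Rogers and of Rogers and Zong. We give a self-contained
proof in which these theorems are replaced by the computation of one expected
volume. It needs no covering of space, no net or saturated packing, and no
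second stage to fill gaps.
\end{abstract}

\maketitle

\section{Definitions and Results}

Throughout, $n\ge2$ and $K$ is a \emph{convex body} in $\Ren$: it is convex
and compact, and has an interior point. Its \emph{positive homothets} are the
sets $\lambda K+x$ with $\lambda>0$ and $x\in\Ren$. We write $\vol$ for
Lebesgue measure and $o$ for the origin. Logarithms are natural.

A \emph{transversal} of a family $\FF$ is a set that meets all its members,
and the \emph{transversal number} $\tau(\FF)$ is the least size of such a
set. The \emph{independence number} $\nu(\FF)$ is the largest number of
pairwise disjoint members. Either number may be $\infty$.

Bounds on $\tau$ in terms of $\nu$ for homothets go back to questions of
Gr\"unbaum; see \cite{DGK}. Kim, Nakprasit, Pelsmajer and Skokan \cite{KNPS}
obtained a ratio of $2^{n-1}n^n$. Exponential bounds were found by Nasz\'odi
and Taschuk \cite{NT} and by Dumitrescu and Jiang \cite{DJ}. We reprove the
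main theorem of \cite{NT}.

\begin{thm}[Nasz\'odi--Taschuk]\label{thm:main}
Every family $\FF$ of positive homothets of $K$, finite or infinite,
satisfies
\[
 \nu(\FF)\le\tau(\FF)\le R\,(n\log n+n\log\log n+5n)\,\nu(\FF),
\]
where
\[
 R=\frac{\vol(2K-K)}{\vol(K)}\le
 \begin{cases}
  3^n & \text{if $K=-K$,}\\
  2^n\binom{2n}{n} & \text{in general.}
 \end{cases}
\]
\end{thm}

In \cite{NT} the term $n\log\log n$ is misprinted as $\log\log n$, both in the
theorem and in the quotation of the Rogers--Zong bound from which it is
deduced. The statement above is the one proved there.
Section~\ref{sec:note} discusses the printed expression.

The difficulty of the theorem lies in the following special case.

\begin{prop}\label{prop:local}
The translates of $K$ that meet $K$ have a transversal of at most
$R\,(n\log n+n\log\log n+5n)$ points.
\end{prop}

Both \cite{NT} and \cite{DJ} take this from the theory of coverings.
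Rogers \cite{R} covers most of space by a random periodic arrangement, and
fills the gaps by means of a saturated packing and the inclusion
$-K\subseteq nK$ for a body with centroid $o$. An averaging argument
\cite{RZ} then passes from space to a bounded set. Later proofs of such
estimates first construct a finite net, and cover it either at random
(Artstein-Avidan and Slomka \cite{AS}) or greedily (Nasz\'odi \cite{N}, and
recently Gorodzha \cite{G}). For non-symmetric $K$, the nets in \cite{N,G}
also require a large symmetric subset of $K$. Rolfes and Vallentin \cite{RV}
treat metric balls by a continuous version of Chv\'atal's analysis of the
greedy algorithm.

We simply take random points in $2K-K$. If they miss one translate of $K$,
then they miss a set of slightly smaller copies whose positions fill a
definite volume. But the expected volume of the missed positions is less than
that.

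The idea of trading a small uncovered volume for a small change of scale is
due to Rogers. G.~Fejes T\'oth \cite{FT} used it without a gap-filling stage,
starting from Schmidt's theorem on lattices; see the survey \cite{Nsurvey}.
Our simplification is to apply it directly to the bounded problem. There the
positions occupy a volume of at most $4^n\vol(K)$, and the term $5n$ absorbs
this factor. The passage from the proposition to finite families is the
argument of \cite{KNPS}, also used in \cite{NT,DJ}. For infinite families, a
standard compactness argument replaces the approximation and subsequence
arguments of \cite{NT}.

Section~\ref{sec:proof} contains the whole proof. It does not depend on
Section~\ref{sec:note}.

\section{Transversals of Positive Homothets}\label{sec:proof}

We use one classical inequality, and include its standard proof.

\begin{thm}[Rogers--Shephard \cite{RS}]\label{thm:RS}
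$\vol(K-K)\le\binom{2n}{n}\vol(K)$.
\end{thm}

\begin{proof}
Let $\|\cdot\|$ be the norm with unit ball $D=K-K$. Write $x\in D$ as
$t(u-v)$ with $t=\|x\|$ and $u,v\in K$. The set $(1-t)K+tu=(1-t)K+tv+x$ lies
in both $K$ and $K+x$. Hence
\[
 \vol(K)^2=\int_D\vol\bigl(K\cap(K+x)\bigr)\,dx
 \ge\vol(K)\vol(D)\int_0^1(1-t)^n\,nt^{n-1}\,dt,
\]
and the last integral equals $1/\binom{2n}{n}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We may assume that $o\in K$ and $\vol(K)=1$. Put
\[
 a=\log n+\log\log n+5,\qquad \delta=\frac1{na},\qquad
 C=(1-\delta)K,\qquad W=K-K+\delta K.
\]
By convexity, $\delta K+C=K$, and so $W+C=2K-K$. For a finite set $T$, let
\[
 U(T)=\{x\in W\colon (x+C)\cap T=\emptyset\}.
\]
If $z+K$ meets $K$, then $z\in K-K$, so $z+\delta K\subseteq W$. If $z+K$ also
misses $T$, then the identity $z+\delta K+C=z+K$ gives
\begin{equation}\label{eq:hole}
 z+\delta K\subseteq U(T).
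\end{equation}
Thus it suffices to find a set $T$ of at most $naR$ points with
$\vol(U(T))<\delta^n$.

Let $T$ consist of $m=\lfloor naR\rfloor$ independent uniform random points of
$2K-K$. For $x\in W$ we have $x+C\subseteq 2K-K$, so each point falls in $x+C$
with probability $p=(1-\delta)^n/R$. By Fubini's theorem,
\begin{equation}\label{eq:mean}
 \mathbb E\vol(U(T))=\vol(W)(1-p)^m\le\vol(W)\,e^{-pm}.
\end{equation}

It remains to estimate the two factors. Since $K\subseteq K-K$, we have
$W\subseteq(1+\delta)(K-K)$. Theorem~\ref{thm:RS} and $a>5$ yield
\[
 \vol(W)\le e^{1/a}\binom{2n}{n}\le\tfrac12e^{1/5}\,4^n .
\]
Bernoulli's inequality gives $(1-\delta)^n\ge1-1/a$, so
$pm\ge p(naR-1)\ge n(a-1)-1$. Moreover, $a\le2\log n+4\le9\log n$ and
$e^4>54$, so $e^{a-1}=e^4n\log n\ge6na$. Therefore $e^{-pm}\le e(\delta/6)^n$,
and
\[
 \mathbb E\vol(U(T))\le\tfrac12e^{6/5}(2/3)^n\,\delta^n<\delta^n .\qedhere
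\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Disjoint sets need distinct points, so $\nu(\FF)\le\tau(\FF)$. If $K=-K$, then
$2K-K=3K$. In general we may assume $o\in K$, so that $2K-K\subseteq2(K-K)$,
and Theorem~\ref{thm:RS} applies. This proves the bounds on $R$. With
$m=\lfloor naR\rfloor$ as above, we now show that $\tau(\FF)\le m\nu(\FF)$.

For finite $\FF$ we use induction on $\nu(\FF)$, starting from the empty
family. Replacing $K$ by a positive homothet does not change $R$, so we may
assume that $K$ itself is a smallest member of $\FF$. Suppose that
$F=\lambda K+x\in\FF$ meets $K$ at a point $y$. Since $\lambda\ge1$, the set
$y+\lambda^{-1}(F-y)$ lies in $F$, and it is a translate of $K$ containing
$y$. By Proposition~\ref{prop:local}, therefore, $m$ points suffice for all
members that meet $K$. The other members are disjoint from $K$, so their
independence number is at most $\nu(\FF)-1$. By induction, $m(\nu(\FF)-1)$
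points suffice for them.

For infinite $\FF$, we may assume that $k=m\nu(\FF)$ is finite. Let
$X=\Ren\cup\{\infty\}$ be the one-point compactification. For each $F\in\FF$,
the $k$-tuples with an entry in $F$ form a closed subset of the compact space
$X^k$. By the finite case, any finitely many of these subsets intersect, and
hence all of them do. The finite entries of a common $k$-tuple form a
transversal of $\FF$.
\end{proof}

\section{A Note on the Printed Constant}\label{sec:note}

The factor printed in \cite{NT} is $n\log n+\log\log n+5n$, whereas the bound
in the sources cited for it \cite{R,RZ} is $n\log n+n\log\log n+5n$; compare
\cite[Theorem~2.1]{N}. If the printed logarithms are read in base $2$, then
the printed inequality follows from Theorem~\ref{thm:main} for every $n\ge2$.
Indeed, $\log n+\log\log n\le(1+1/e)\log n\le\log_2n$.

With natural logarithms, the printed inequality follows from
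Theorem~\ref{thm:main} when $n=2$, as $\log\log2<0$. For $3\le n\le10^{21}$ we
can obtain it, even with the factor $n\log n+5n$, by adding a gap-filling
stage in the spirit of \cite{R,RV}.

In the proof of Proposition~\ref{prop:local}, take instead $a=\log n+5$ and
$m=\lceil(R/q)\,n\log(na)\rceil$, where $q=(1-\delta)^n\ge1-1/a$. Since
$W\subseteq2K-K$, inequality \eqref{eq:mean} provides a set $T$ with
$\vol(U(T))\le R\delta^n$. Suppose that $z+K$ meets $K$ and misses $T$. For
each $x\in z+\delta K$, a uniform random point of $z+K$ lies in $x+C$ with
probability $q$. By \eqref{eq:hole}, adding a suitable point to $T$ therefore
lowers $\vol(U(T))$ by at least $q\delta^n$. This can happen at most $R/q$
times, so we end with a transversal of size at most
\[
 m+\frac Rq\le\frac Rq\bigl(n\log(na)+2\bigr)
 \le naR\cdot\frac{\log n+\log a+2/n}{\log n+4}.
\]
The last fraction is at most $1$ when $\log a+2/n\le4$. This holds for
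$n\le100$, where $a<10$, and for $100\le n\le10^{21}$, where $\log a<3.98$.
The deduction of the theorem is unchanged.

For $n>10^{21}$ we do not claim the misprinted inequality with natural
logarithms. The argument of \cite{NT} does not establish it either.

\end{document}
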